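\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hyp}[2]{\ensuremath{(\mathbf{C#1}_{#2})}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{\Large\textbf{A short proof of exponential convergence to equilibrium for Gaussian driven SDEs with semi-contractive drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
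Panloup and Richard proved sub-exponential convergence to equilibrium for SDEs with additive Gaussian noise and a monotone drift of polynomial growth which is strictly contractive outside a ball. We give a short proof of their theorem in its full generality, with an exponential rate. It rests on one deterministic lemma and one application of the Gaussian concentration inequality. The same estimate gives the existence and uniqueness of the invariant distribution. The total variation bounds follow by a change of measure.
\end{abstract}

\section{Introduction}

Let $G$ be an $\R^d$-valued Gaussian process with stationary increments, for instance a fractional Brownian motion (fBm), and let $\sigma$ be an invertible $d\times d$ matrix. This note is about the long-time behaviour of
\begin{equation}\label{eds}
dX_t=b(X_t)\,dt+\sigma\,dG_t
\end{equation}
when $b$ is \emph{semi-contractive}: it never pushes two points apart, and it brings them together at a fixed rate when both lie outside some ball.

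The ergodic theory of \eqref{eds} for fBm goes back to Hairer \cite{hairer}, who allowed repulsive regions and obtained an algebraic rate in total variation. For semi-contractive drifts of polynomial growth and a large class of moving-average noises, Panloup and Richard \cite{PR} obtained the rate $\exp(-ct^\gamma)$ in Wasserstein distance, with an exponent $\gamma<1$ governed by the memory of $G$. They deduced the same rate in total variation under an invertibility assumption on the kernel. Their proof builds stopping times at which the memory has faded, uses a small-ball estimate to send the solution into the contractive region, and then balances the contraction against the waiting times. Li and Sieber \cite[Theorem 1.3]{LS} later reached an exponential rate for fBm by a control argument for the dynamics conditioned on the past. They also sketched the Wasserstein bound for more general noises, given a stationary measure. They allow a small amount of repulsion, which we do not consider, but they require $b$ to be globally Lipschitz. This excludes drifts such as $b(x)=-\nabla(|x|-1)_+^4$, which are covered by \cite{PR}.

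We prove the theorems of \cite{PR} under their original assumptions, with the rate $e^{-ct}$. As in \cite{PR,LS}, two solutions are driven by the same noise, and they get closer whenever one of them is far from the origin. The simplification is in how these excursions are counted. On each interval $[k,k+1]$, subtract from $\sigma G$ its chord, and call the remainder $\beta_k$ a \emph{bridge}. Two facts are then enough.
\begin{itemize}
\item If $\beta_k$ is close to a fixed path of large norm, the flow contracts by a fixed factor on $[k,k+1]$, whatever the slope of the chord.
\item The kernel of $\beta_k$ is a second difference of the kernel of $G$, so it is summable even when $G$ has long memory. By Gaussian concentration, a positive proportion of the first $n$ bridges are close to that path, except on an event of probability exponentially small in $n$.
\end{itemize}
The Wasserstein bound therefore needs no stopping times, no conditioning on the past, no control problem and no small-ball estimate. The invariant distribution is a by-product, so the Feller property and the tightness argument of \cite[Appendix A]{PR} are not needed either.

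That second differences remove long memory is well known in the statistics of Gaussian processes, see Istas and Lang \cite{IL}. Concentration for functionals of the solution of \eqref{eds} was studied by Varvenne \cite{Var}; here concentration is applied to the noise alone.

Section \ref{sec:setting} states the results and Section \ref{sec:overview} isolates the key estimate. The two facts above are established in Sections \ref{sec:bridges} and \ref{sec:contraction}. Section \ref{sec:wass} completes the proof of the main result, Theorem \ref{th:W}, and Section \ref{sec:TV} treats total variation. Well-posedness is checked in Appendix \ref{app}.

\section{Setting and Main Results}\label{sec:setting}

\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm of a matrix, $\|\cdot\|_p$ for the norm of $L^p(\PP)$ and $\cL(Z)$ for the law of $Z$. The space $\cC=\cC([0,1],\R^d)$ carries the supremum norm $\|\cdot\|_\infty$. For $q\ge1$, $\cW_q$ is the $q$-Wasserstein distance on $\R^d$. For two laws on $\cC([0,\infty),\R^d)$, $\cW_q^\infty$ is the infimum of $\|\sup_{t\ge0}|X_t-Y_t|\,\|_q$ over their couplings $(X,Y)$. We set $\|m\|_{TV}=\sup_{|f|\le1}|m(f)|$ and $X_{t+\cdot}=(X_{t+s})_{s\ge0}$. The letter $C$ denotes a positive deterministic constant, not always the same.

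The noise is built from a two-sided $\R^d$-valued Brownian motion $W$ and a matrix-valued kernel $g$ which vanishes on $(-\infty,0]$:
\begin{equation}\label{eq:noise}
G_t=\int_\R\{g(t-u)-g(-u)\}\,dW_u,\qquad\text{where}\quad\int_\R\|g(t+u)-g(u)\|^2du<\infty,\quad t\in\R.
\end{equation}
(The kernel $\mathcal G$ of \cite{PR} is $\mathcal G(u)=g(-u)$.) Let $W^t=(W_{t+s}-W_t)_{s\le0}$ be the past of $W$ seen from time $t$. As in \cite{hairer,PR}, an \emph{initial condition} is a joint law for $(X_0,W^0)$, and $(W_t)_{t\ge0}$ is taken independent of this pair. An initial condition $\nu$ is an \emph{invariant distribution} if $(X_t,W^t)$ has law $\nu$ for all $t\ge0$. In that case $\bar\nu$ denotes its first marginal and $\cQ\nu$ the law of the corresponding solution $(X_t)_{t\ge0}$.

\subsection{The fractional case}

The fBm with Hurst parameter $H\in(0,1)$ corresponds to $g(u)=c_Hu^{H-\frac12}I_d$ for $u>0$. The assumption on the drift is the following.

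\medskip
\noindent\Hyp{1}{}:
\begin{itemize}
\item[] \Hyp{1}{i} $\langle x-y,b(x)-b(y)\rangle\le0$ for all $x,y\in\R^d$.
\item[] \Hyp{1}{ii} For some $\kappa,R>0$, $\langle x-y,b(x)-b(y)\rangle\le-\kappa|x-y|^2$ whenever $|x|,|y|>R$.
\item[] \Hyp{1}{iii} $b$ is locally Lipschitz and grows at most polynomially.
\end{itemize}

\begin{theorem}\label{th:fW}
Let $G$ be an fBm and assume \Hyp{1}{}. There is a unique invariant distribution $\nu$, and $\bar\nu$ has moments of all orders. For all $q\ge1$ and $\upsilon>0$ there is $C>0$ such that every solution of \eqref{eds} satisfies
\begin{equation}\label{eq:W}
\cW_q(\cL(X_t),\bar\nu)\le\cW_q^\infty(\cL(X_{t+\cdot}),\cQ\nu)\le C\,(1+\|X_0\|_{q+\upsilon})\,e^{-t/C},\qquad t\ge0.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:fTV}
In the setting of Theorem \ref{th:fW}, assume that $b$ is globally Lipschitz if $H>\frac12$. For all $\upsilon>0$ there is $C>0$ such that every solution of \eqref{eds} satisfies, for $t\ge0$,
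\begin{align}
\|\cL(X_t)-\bar\nu\|_{TV}&\le C\,(1+\|X_0\|_{1+\upsilon})\,e^{-t/C},\label{eq:TV1}\\
\|\cL(X_{t+\cdot})-\cQ\nu\|_{TV}&\le C\,(1+\|X_0\|_{1+\upsilon})\,e^{-t/C}.\label{eq:TV2}
\end{align}
\end{theorem}

\subsection{The general case}

\noindent\Hyp{2}{}: $G$ is given by \eqref{eq:noise}, and
\begin{itemize}
\item[] \Hyp{2}{i} $g$ is $\cC^2$ on $(0,\infty)$ and is not identically zero;
\item[] \Hyp{2}{ii} $\|g''(u)\|\le Cu^{-\alpha-2}$ on $[1,\infty)$, for some $\alpha>-\frac12$;
\item[] \Hyp{2}{iii} $\|g''(u)\|\le Cu^{-\zeta-2}$ on $(0,2]$, for some $\zeta<\frac12$.
\end{itemize}
In \cite{PR} it is also assumed that $g$ is diagonal and that $\zeta<\frac12-(\alpha)_-$. Neither is needed for our main result.

\begin{theorem}\label{th:W}
Under \Hyp{1}{} and \Hyp{2}{}, all the conclusions of Theorem \ref{th:fW} hold.
\end{theorem}

For total variation, the kernel has to be inverted. Write $(h*\varphi)(t)=\int_0^th(t-s)\varphi(s)\,ds$.

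\medskip
\noindent\Hyp{3}{}: $g$ is diagonal, with entries $g_1,\dots,g_d$. For each $i$ there is $h_i\in\cC^1((0,\infty))$ such that, for every $\varphi\in\cC^1([0,\infty))$, the function $\Psi=(h_i*\varphi)'$ satisfies $(g_i*\Psi)'=\varphi$ on $(0,\infty)$. Moreover, for each $i$, one of the following holds:
\begin{itemize}
\item[] \Hyp{3}{i} $h_i'\in L^1(0,1)$;
\item[] \Hyp{3}{ii} $h_i\in L^2(0,1)$ and $b$ is globally Lipschitz.
\end{itemize}
This is the assumption of \cite{PR}, without the requirement $h_i(0+)=0$ in \Hyp{3}{i}.

\begin{theorem}\label{th:TV}
Assume \Hyp{1}{}, \Hyp{2}{} and \Hyp{3}{}, and let $\upsilon>0$.

\noindent(i) The bound \eqref{eq:TV1} holds.

\noindent(ii) If in addition $h_i'\in L^2(1,\infty)$ for all $i$, then \eqref{eq:TV2} holds.
\end{theorem}

\begin{remark}
Theorems \ref{th:fW}--\ref{th:TV} contain the four theorems of \cite{PR}, where the bound is $C\exp(-t^\gamma/C)$ with $\gamma=\frac23(\alpha+\frac12-\varepsilon)$. That exponent is understood to lie in $(0,1)$, as specified in the introduction of \cite{PR}. No exponent larger than $1$ is possible: for $b(x)=-x$ and $X_0=x$, comparing the means gives $\cW_1(\cL(X_t),\bar\nu)\ge|x|e^{-t}$ for any kernel.
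\end{remark}

\section{Overview of the proof of the theorems}\label{sec:overview}

From now on \Hyp{1}{} and \Hyp{2}{} are in force. By Lemma \ref{lem:wp}, $G$ is continuous and \eqref{eds} is solved path by path. For real $s\le t$, let $\Phi_{s,t}(x)$ be the value at time $t$ of the solution which equals $x$ at time $s$, and let
\[
\Lambda_{s,t}=\sup_{x\ne y}\frac{|\Phi_{s,t}(x)-\Phi_{s,t}(y)|}{|x-y|}.
\]
We have $\Lambda_{s,t}\le1$ by \Hyp{1}{i}, and $\Lambda_{s,t}\le\Lambda_{s,u}\Lambda_{u,t}$ for $s\le u\le t$. The law of $\Lambda_{s,t}$ depends only on $t-s$. All four theorems follow from the next estimate.

\begin{proposition}\label{prop:key}
There is $c>0$ such that $\|\Lambda_{s,t}\|_p\le e^{-c\lfloor t-s\rfloor/p}$ for all $p\ge1$ and $s\le t$.
\end{proposition}

For $w\in\cC$, let $\pi w(s)=w(s)-(1-s)w(0)-sw(1)$. The bridges of the noise are
\[
\beta_k=\pi\big((\sigma G_{k+s})_{s\in[0,1]}\big),\qquad k\ge0.
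\]
They are identically distributed random elements of $\cC$. To prove Proposition \ref{prop:key}, we bound the Laplace transform of $\sum_{k<n}f(\beta_k)$ for Lipschitz functions $f$, and then find one such function, with positive mean, for which $\Lambda_{k,k+1}\le e^{-\lambda f(\beta_k)}$ with some $\lambda>0$.

\section{Properties of the bridges $(\beta_k)_{k\ge0}$}\label{sec:bridges}

We use the Gaussian concentration inequality in the following form \cite[Theorem 5.5]{BLM}. If $\xi$ is a standard Gaussian vector in $\R^N$ and $F:\R^N\to\R$ is $\ell$-Lipschitz, then
\begin{equation}\label{eq:conc}
\EE\,e^{-\lambda F(\xi)}\le\exp\big(-\lambda\,\EE F(\xi)+\tfrac12\lambda^2\ell^2\big),\qquad\lambda\in\R.
\end{equation}

\begin{lemma}\label{lem:bridges}
(a) The support of the law of $\beta_0$ is an unbounded subset of $\cC$.

\noindent(b) There is $A\in(0,\infty)$ such that, for every $1$-Lipschitz $f:\cC\to[0,1]$, every $\lambda>0$ and every $n\ge1$,
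\[
\EE\exp\Big(-\lambda\sum_{k=0}^{n-1}f(\beta_k)\Big)\le\exp\big(-n\lambda\,\EE f(\beta_0)+\tfrac12n\lambda^2A^2\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:noise},
\[
\beta_k(s)=\int_\R\Gamma_s(k-u)\,dW_u,\qquad\Gamma_s(u)=\sigma\{g(u+s)-(1-s)g(u)-sg(u+1)\}.
\]

(a) If $\beta_0(\frac12)=0$ a.s., then $g(u+1)=2g(u+\frac12)-g(u)$ for almost every $u$. Since $g$ vanishes on $(-\infty,0]$, induction in steps of $\frac12$ gives $g=0$ a.e., contrary to \Hyp{2}{i}. So $\beta_0(\frac12)$ is a nonzero centred Gaussian vector, and it is unbounded. As $\cC$ is separable, $\beta_0$ belongs a.s.\ to the support of its law, which proves (a).

(b) For $j\in\Z$, let $a_j=\sup_{s\in[0,1]}(\int_j^{j+1}\|\Gamma_s(u)\|^2du)^{1/2}$. Each $a_j$ is finite, since $g$ is locally square integrable by \eqref{eq:noise}, and $a_j=0$ for $j\le-2$. The error of linear interpolation is bounded by the second derivative, so \Hyp{2}{ii} gives $a_j\le Cj^{-\alpha-2}$ for $j\ge1$. Hence $A=\sum_ja_j$ is finite. For $\eta\in L^2(\R,\R^d)$, set $T_k\eta(s)=\int_\R\Gamma_s(k-u)\eta(u)\,du$. Two applications of the Cauchy--Schwarz inequality give
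\begin{equation}\label{eq:lip}
\sum_{k=0}^{n-1}\|T_k\eta\|_\infty\le\sum_{j\in\Z}a_j\sum_{k=0}^{n-1}\|\eta\|_{L^2(k-j-1,\,k-j)}\le A\sqrt n\,\|\eta\|_{L^2(\R)}.
\end{equation}
It remains to reduce to finite dimension. Let $\beta_k^J$ be the piecewise linear interpolation of $\beta_k$ at the points $i/J$, $0\le i\le J$. Let $e_1,\dots,e_N$ be an orthonormal basis of the subspace of $L^2(\R,\R^d)$ spanned by the rows of the functions $\Gamma_{i/J}(k-\cdot)$, $0\le i\le J$, $0\le k<n$. The variables $\xi_l=\int\langle e_l,dW\rangle$ form a standard Gaussian vector $\xi$, and $\beta_k^J$ is a.s.\ the interpolation of $T_k(\sum_l\xi_le_l)$. Interpolation is linear and does not increase $\|\cdot\|_\infty$. By \eqref{eq:lip}, $\sum_{k<n}f(\beta_k^J)$ is therefore an $A\sqrt n$-Lipschitz function of $\xi$. Apply \eqref{eq:conc} and let $J\to\infty$, using bounded convergence.
\end{proof}

\section{Contraction between successive integer times}\label{sec:contraction}

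Set
\[
r=3R,\qquad M=\sup_{|x|\le r+3}|b(x)|,\qquad L=2(r+3)+M.
\]
As was observed in \cite[Lemma 5.1]{PR}, contraction takes place as soon as one of the two points is far from the origin:
\begin{equation}\label{eq:onepoint}
\langle x-y,b(x)-b(y)\rangle\le-\tfrac\kappa2|x-y|^2\qquad\text{if }|x|>r,\ y\in\R^d.
\end{equation}
Indeed, this follows from \Hyp{1}{ii} if $|y|>R$. Otherwise the midpoint $z=\frac{x+y}2$ satisfies $|z|>R$, and the left-hand side equals $2\langle x-z,b(x)-b(z)\rangle+2\langle z-y,b(z)-b(y)\rangle\le-2\kappa|x-z|^2$.

The next lemma is deterministic. It is uniform in the slope of the driving path, because a steep slope makes the excursions more numerous in the same proportion as it makes them shorter.

\begin{lemma}\label{lem:occupation}
Let $\psi\in\cC$ satisfy $\|\psi\|_\infty>L+1$. There is $\delta>0$ with the following property. If $w\in\cC$ and $\|\pi w-\psi\|_\infty\le1$, then every solution of $dx_t=b(x_t)\,dt+dw(t)$ on $[0,1]$ spends a time at least $\delta$ in $\{|x|>r\}$.
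\end{lemma}

\begin{proof}
Let $K=2(L+2\|\psi\|_\infty+3)$ and choose $\delta\in(0,1]$ such that
\[
(M+K)\delta+\sup_{|t-s|\le\delta}|\psi(t)-\psi(s)|<1.
\]
Let $v=w(1)-w(0)$. The assumption on $w$ gives
\begin{equation}\label{eq:incr}
|w(t)-w(s)-(t-s)v|\le|\psi(t)-\psi(s)|+2,\qquad s,t\in[0,1].
\end{equation}
Cut $[0,1]$ into $m=1+\lfloor|v|/K\rfloor$ closed intervals of length $1/m$, and let $I$ be one of them. It suffices to show that $|x_t|>r$ on a subinterval of $I$ of length $\delta/m$.

\smallskip
\noindent\textbf{Step 1: $|x_{t_0}|>r+3$ for some $t_0\in I$.} Otherwise the equation gives $|w(t)-w(s)|\le L$ for all $s,t\in I$. If $m=1$, this implies $\|\pi w\|_\infty\le L$, whereas $\|\pi w\|_\infty\ge\|\psi\|_\infty-1>L$. If $m\ge2$, then $|v|/m\ge K/2$, and by \eqref{eq:incr} the increment of $w$ over $I$ has norm at least $K/2-2\|\psi\|_\infty-2>L$. Both cases are contradictory.

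\smallskip
\noindent\textbf{Step 2: $|x_s|>r$ for all $s\in I$ with $|s-t_0|\le\delta/m$.} Suppose that $|x_s|\le r$ for such an $s$. Move from $s$ towards $t_0$, and stop at the first time $t$ at which $|x_t|=r+3$. The drift is bounded by $M$ between $s$ and $t$, and $|v|\le Km$. Hence, by \eqref{eq:incr},
\[
3\le|x_t-x_s|\le(M+|v|)\frac\delta m+|\psi(t)-\psi(s)|+2<3,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemma \ref{lem:bridges}(a), we can fix $\psi$ in the support of the law of $\beta_0$ with $\|\psi\|_\infty>L+1$. Let $\delta$ be given by Lemma \ref{lem:occupation}, and set
\[
f(w)=(1-\|w-\psi\|_\infty)_+,\qquad\theta=\EE f(\beta_0)>0,\qquad\lambda=\min(\kappa\delta/2,\ \theta/A^2).
\]
If $X$ and $Y$ are two solutions driven by the same noise, $X-Y$ is $\cC^1$, and \Hyp{1}{i} and \eqref{eq:onepoint} give
\[
\frac d{dt}|X_t-Y_t|^2\le-\kappa\,\mathbf 1_{\{|X_t|>r\}}|X_t-Y_t|^2.
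\]
By Lemma \ref{lem:occupation}, it follows that $\Lambda_{k,k+1}\le e^{-\kappa\delta/2}$ when $f(\beta_k)>0$. Since $f\le1$ and $\Lambda_{k,k+1}\le1$, we have $\Lambda_{k,k+1}\le e^{-\lambda f(\beta_k)}$ in all cases. Lemma \ref{lem:bridges}(b) now yields, for $n=\lfloor t-s\rfloor$,
\[
\EE\Lambda_{s,t}^p\le\EE\Lambda_{0,n}\le\EE\exp\Big(-\lambda\sum_{k=0}^{n-1}f(\beta_k)\Big)\le e^{-n\lambda\theta/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{th:fW} and \ref{th:W}}\label{sec:wass}

The fractional kernel satisfies \Hyp{2}{} with $\alpha=\zeta=\frac12-H$, so only Theorem \ref{th:W} has to be proved.

\medskip
\noindent\textbf{Existence.} We use the pullback construction familiar from random dynamical systems \cite{Arnold}. Let $p\ge1$ and $s-1\le s'\le s\le t$. By the flow property, Proposition \ref{prop:key} and Lemma \ref{lem:wp}(b),
\[
\|\Phi_{s',t}(0)-\Phi_{s,t}(0)\|_p\le\|\Lambda_{s,t}\|_{2p}\,\|\Phi_{s',s}(0)\|_{2p}\le Ce^{-c(t-s)/(2p)}.
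\]
Summing over unit steps shows that $\Phi_{s,t}(0)$ converges in every $L^p$ as $s\to-\infty$. Call the limit $Y_t$. Each $\Phi_{t-n,t}(0)$ is a measurable function of $W^t$, and this function does not depend on $t$. Hence $Y_t=y(W^t)$ a.s.\ for a single measurable map $y$. Passing to the limit in the flow property gives $Y_t=\Phi_{0,t}(Y_0)$ a.s.\ for $t\ge0$, and we use this continuous version of $Y$. Thus $\nu=\cL(Y_0,W^0)$ is invariant, and $\bar\nu$ has moments of all orders.

\medskip
\noindent\textbf{Rate of convergence.} Let $X$ be any solution, and let $Y$ be built as above from the same $W$. Then
\begin{equation}\label{eq:sync}
\sup_{s\ge t}|X_s-Y_s|\le\Lambda_{0,t}\,|X_0-Y_0|.
\end{equation}
With $\frac1p=\frac1q-\frac1{q+\upsilon}$, H\"older's inequality and Proposition \ref{prop:key} give
\begin{equation}\label{eq:Lq}
\Big\|\sup_{s\ge t}|X_s-Y_s|\Big\|_q\le e^{-c\lfloor t\rfloor/p}\,\|X_0-Y_0\|_{q+\upsilon}.
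\end{equation}
Since $Y_{t+\cdot}$ has law $\cQ\nu$, this proves \eqref{eq:W}.

\medskip
\noindent\textbf{Uniqueness.} If $X$ starts from an invariant distribution, the law of $|X_t-y(W^t)|$ does not depend on $t$. By \eqref{eq:sync} this variable tends to $0$ in probability. So $X_0=y(W^0)$ a.s., that is, $\cL(X_0,W^0)=\nu$.\qed

\section{From Wasserstein to Total Variation Bounds}\label{sec:TV}

We follow the scheme of \cite{hairer} and \cite[Section 7]{PR}: steer $X$ onto $Y$ during one unit of time, and estimate the cost by Girsanov's theorem and Pinsker's inequality. We steer with a linear feedback which is singular at the final time, as in Wang \cite{Wang}. The cost is then linear in the distance, and no optimisation is needed.

\subsection{The general case}

Let $X$ and $Y$ be as in \eqref{eq:sync}, and let $\cF_t$ be generated by $X_0$ and $(W_u)_{u\le t}$. Set $T=2$ in case (i) of Theorem \ref{th:TV} and $T=\infty$ in case (ii). The theorem follows from \eqref{eq:Lq} with $q=1$ and the next proposition, since the bounds are trivial for times less than $1$.

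\begin{proposition}
There is $C>0$ such that, for all $t\ge0$,
\[
\big\|\cL\big((X_{t+s})_{1\le s<T}\big)-\cL\big((Y_{t+s})_{1\le s<T}\big)\big\|_{TV}\le C\,\EE|X_t-Y_t|.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: steering.} Let $z=X_t-Y_t$, and let $\rho$ solve
\[
\rho'(s)=b(Y_{t+s}+\rho(s))-b(Y_{t+s})+\sigma\varphi(s),\qquad\varphi(s)=-\frac{3\sigma^{-1}\rho(s)}{1-s},\qquad\rho(0)=z.
\]
By \Hyp{1}{i}, $(|\rho|^2)'\le-6|\rho|^2/(1-s)$. So $\rho$ exists on $[0,1)$ and $|\rho(s)|\le|z|(1-s)^3$. Consequently
\[
|\varphi(s)|\le C|z|(1-s)^2,\qquad|\varphi'(s)|\le C(1+\ell)|z|(1-s),
\]
where $\ell$ is the Lipschitz constant of $b$ on a ball containing $Y_{t+s}$ and $Y_{t+s}+\rho(s)$ for all $s\in[0,1)$. Extend $\rho$ and $\varphi$ by $0$ on $[1,\infty)$. Then $\varphi$ is $\cC^1$ on $[0,\infty)$ and adapted to $(\cF_{t+s})_{s\ge0}$. Define $\widetilde X=X$ on $[0,t]$ and $\widetilde X_{t+s}=Y_{t+s}+\rho(s)$ for $s\ge0$. This process solves \eqref{eds} with $G_{t+s}$ replaced by $G_{t+s}+\int_0^s\varphi$, and it coincides with $Y$ on $[t+1,\infty)$.

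\smallskip
\noindent\textbf{Step 2: the shift of $W$.} Let $\Psi_i=(h_i*\varphi_i)'$. We have
\[
\Psi_i=h_i(0+)\varphi_i+h_i'*\varphi_i\ \text{ under \Hyp{3}{i}},\qquad
\Psi_i=\varphi_i(0)h_i+h_i*\varphi_i'\ \text{ under \Hyp{3}{ii}}.
\]
In the second case $\ell$ is bounded by a deterministic constant. So $\|\Psi\|_{L^2(0,2)}\le C|z|$ in both cases. For $s\ge2$ we have $\Psi_i(s)=\int_0^1h_i'(s-u)\varphi_i(u)\,du$, whence $\|\Psi_i\|_{L^2(2,\infty)}\le C|z|\,\|h_i'\|_{L^2(1,\infty)}$. Thus $\Psi$ is adapted and
\begin{equation}\label{eq:cost}
\int_0^T|\Psi(s)|^2ds\le C|z|^2.
\end{equation}
By \Hyp{3}{}, $(g*\Psi)'=\varphi$, and $(g*\Psi)(0+)=0$ by the Cauchy--Schwarz inequality. Hence $(g*\Psi)(s)=\int_0^s\varphi$. Set $\widetilde W=W$ on $(-\infty,t]$ and $\widetilde W_{t+s}=W_{t+s}+\int_0^{\min(s,T)}\Psi$ for $s\ge0$. In view of \eqref{eq:noise}, $\widetilde X$ is on $[0,t+T)$ the solution of \eqref{eds} built from $(X_0,\widetilde W)$.

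\smallskip
\noindent\textbf{Step 3: change of measure.} Let
\[
D=\exp\Big(-\int_0^T\langle\Psi(s),dW_{t+s}\rangle-\frac12\int_0^T|\Psi(s)|^2ds\Big).
\]
By \eqref{eq:cost}, Novikov's criterion applies on each event $\{|z|\le n\}\in\cF_t$, so $\EE[D\,|\,\cF_t]=1$. By Girsanov's theorem, the law of $(X_0,\widetilde W)$ under $\QQ=D\cdot\PP$ is the law of $(X_0,W)$ under $\PP$. On $[t+1,t+T)$, the law of $Y=\widetilde X$ under $\QQ$ is therefore the law of $X$ under $\PP$. The distance in the statement is thus at most $\|\QQ-\PP\|_{TV}=\EE|D-1|$. Finally, Pinsker's inequality, applied conditionally on $\cF_t$, gives
\[
\EE\big[|D-1|\,\big|\,\cF_t\big]^2\le2\,\EE[-\log D\,|\,\cF_t]=\EE\Big[\int_0^T|\Psi(s)|^2ds\,\Big|\,\cF_t\Big]\le C|z|^2.
\]
Take square roots and then expectations.
\end{proof}

\subsection{The fractional case}

\begin{proof}[Proof of Theorem \ref{th:fTV}]
Let $h_i(u)=c_H'u^{\frac12-H}$. By the Beta integral, $c_H'$ can be chosen so that $(g_i*h_i)(t)=t$, that is, $g_i*h_i=1*1$. If $\varphi\in\cC^1([0,\infty))$ and $\Psi=(h_i*\varphi)'$, then $1*\Psi=h_i*\varphi$, so $1*g_i*\Psi=1*1*\varphi$. Differentiating twice gives $(g_i*\Psi)'=\varphi$. Condition \Hyp{3}{i} holds if $H\le\frac12$, and \Hyp{3}{ii} holds if $H>\frac12$. In all cases $h_i'\in L^2(1,\infty)$, so both parts of Theorem \ref{th:TV} apply.
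\end{proof}

\appendix

\section{Continuity of the noise and existence of the flow}\label{app}

\begin{lemma}\label{lem:wp}
(a) Under \Hyp{2}{}, $G$ has a continuous version.

\noindent(b) If \Hyp{1}{} also holds, then \eqref{eds} has a unique global pathwise solution from any starting point and time. Moreover, $\sup_{s\le t\le s+1}\|\Phi_{s,t}(0)\|_p$ is finite and independent of $s$, for every $p\ge1$.
\end{lemma}

\begin{proof}
(a) Increasing $\zeta$ if necessary, we may assume $0<\zeta<\frac12$. Integrating \Hyp{2}{iii} gives $\|g'(u)\|\le Cu^{-\zeta-1}$ and $\|g(u)\|\le Cu^{-\zeta}$ on $(0,2]$. For $u\ge1$, Taylor's formula gives $\|g'(u)\|\le\|g(u+1)-g(u)\|+Cu^{-\alpha-2}$, so $g'\in L^2(1,\infty)$. For $0<t\le1$, we split the integral in $\EE|G_t|^2\le C\int_\R\|g(t+u)-g(u)\|^2du$ at $u=t$ and get
\[
\EE|G_t|^2\le C\int_0^{2t}\|g(u)\|^2du+Ct^2\int_t^\infty\|g'(u)\|^2du\le Ct^{1-2\zeta}.
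\]
Since $G$ is Gaussian with stationary increments, Kolmogorov's criterion applies.

(b) After a time shift, we may start from $x$ at time $0$. The function $U_t=X_t-\sigma G_t$ must solve the ordinary differential equation $U_t'=b(U_t+\sigma G_t)$, which has a unique maximal solution. By \Hyp{1}{i}, $\langle U_t,U_t'\rangle\le|U_t|\,|b(\sigma G_t)|$, and so
\[
|X_t|\le|x|+|\sigma G_t|+\int_0^t|b(\sigma G_u)|\,du.
\]
This rules out explosion. It also gives the moment bound, since $b$ has polynomial growth and the Gaussian vectors $G_u$, $0\le u\le1$, have bounded variances.
\end{proof}

\end{document}
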